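\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The problem of ideals with data in a Banach space]
{On the problem of ideals in $H^\infty$\\ with data in an arbitrary Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an analytic function on the disc with values in the unit ball of a
complex Banach space $X$. We show that an analytic function $h$ has the form
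$\langle f,g\rangle$ with $g\in H^\infty(X^*)$ whenever
$$
|h(z)|\leqslant\|f(z)\|^2\,\psi\bigl(\log(1/\|f(z)\|)\bigr)
$$
for a bounded nonincreasing integrable function $\psi$. Thus Treil's theorem on the
problem of ideals, known for Hilbert spaces, holds in every Banach space with an
absolute constant. We also prove that $h$ lies in the uniform closure of the set of
functions $\langle f,g\rangle$ if $|h|=o(\|f\|)$ as $\|f\|\to0$, which
extends Bourgain's theorem on closed ideals to such data, and we solve finite
systems of equations of the same kind.
\end{abstract}

\maketitle

\section{Description of the main results}
\label{results}

The problem of ideals asks which size conditions force a bounded analytic function
to belong to the ideal generated by a given family of such functions. For an
infinite family the answer may be expected to depend on the norm in which the family
is measured. We show that the classical sufficient conditions hold for every norm.
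The statements come first, and earlier work is discussed in Section~\ref{history}.

All Banach spaces are complex, and $\langle\cdot,\cdot\rangle$ is the bilinear
pairing of $X$ and $X^*$. By $H^\infty(X)$ we denote the space of bounded analytic
functions from the unit disc $\D$ to $X$, with the supremum norm $\|\cdot\|_\infty$.
The letter $C$ stands for absolute constants.

\begin{definition}
The ideal generated by $f\in H^\infty(X)$ is the set
$$
I(f)=\{\langle f,g\rangle\mid g\in H^\infty(X^*)\}\subset H^\infty .
$$
\end{definition}

For $X=\C^N$ this is the usual ideal generated by the coordinates of $f$. Every
$h\in I(f)$ is dominated by a multiple of $\|f(\cdot)\|$, but this is not enough
for membership. The sufficient condition involves the following functions.

\begin{definition}
A nonincreasing function $\psi:[0,\infty)\to[0,\infty)$ is called admissible if
$$
[\psi]=\psi(0)+\int_0^\infty\psi(x)\,dx<\infty .
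$$
The expression $s^2\psi(\log(1/s))$ is understood to be $0$ at $s=0$.
\end{definition}

\begin{theorem}
\label{ideals}
Let $X$ be a Banach space, let $f\in H^\infty(X)$ with $\|f\|_\infty\leqslant1$,
and let $\psi$ be admissible. Suppose that $h\in H^\infty$ satisfies
\begin{equation}
\label{treil}
|h(z)|\leqslant\|f(z)\|^2\,\psi\left(\log\frac1{\|f(z)\|}\right),\qquad z\in\D .
\end{equation}
Then $h=\langle f,g\rangle$ for some $g\in H^\infty(X^*)$ with
$\|g\|_\infty\leqslant350\,[\psi]$.
\end{theorem}

For Hilbert spaces this is a theorem of S.~Treil \cite{treil2007}. In particular,
$|h|\leqslant\|f\|^{2+\eps}$ implies $h\in I(f)$ for every $\eps>0$ and every $X$.
The exponent $2$ itself does not suffice even for $X=\C^2$; see \cite{treil2002}.

The proof is given in Section~\ref{idealsproof}. We follow a Brownian path and keep
one functional that almost norms $f$ along it, replacing this functional when it
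has lost a fixed factor. The number of replacements is controlled by a bounded
submartingale, and the number of available functionals plays no role.

For sequence spaces one usually asks for a solution with values in the order dual,
which may be smaller than $X^*$. This can also be arranged.

\begin{corollary}
\label{ellinfty}
Let $f_1,f_2,\ldots\in H^\infty$ and $u=\sup_j|f_j|\leqslant1$. If $\psi$ is
admissible, $h\in H^\infty$ and $|h|\leqslant u^2\psi(\log(1/u))$ in $\D$, then
there are $g_j\in H^\infty$ such that
$$
\sum_jf_jg_j=h,\qquad\sum_j|g_j|\leqslant C[\psi]\quad\text{in }\D .
$$
Consequently, in Theorem~\ref{ideals} one may choose $g\in H^\infty(Y)$ with
$\|g\|_\infty\leqslant C[\psi]$, where $Y$ is any given closed $1$-norming subspace
of $X^*$.
\end{corollary}

This covers, for example, data in a sequence lattice with the Fatou property and
solutions in its order dual, as well as operator-valued data and trace class
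solutions.

A much weaker condition is enough for membership in the closure of the ideal.

\begin{theorem}
\label{closure}
Let $X$ be a Banach space, let $f\in H^\infty(X)$ and $h\in H^\infty$ have norms at
most $1$, and let $0<\eps,\eta\leqslant1$. Suppose that
$|h(z)|\leqslant\eps\|f(z)\|$ whenever $\|f(z)\|\leqslant\eta$. Then there is
$g\in H^\infty(X^*)$ such that
$$
\|h-\langle f,g\rangle\|_\infty\leqslant C\eps,\qquad
\|g\|_\infty\leqslant C\eta^{-2}\log(e/\eta).
$$
\end{theorem}

The proof is given in Section~\ref{closureproof}. Dividing $h$ by a large constant,
we immediately get the following statement.

\begin{corollary}
\label{bourgain}
Let $f\in H^\infty(X)$, $\|f\|_\infty\leqslant1$, and $h\in H^\infty$. If
$|h|\leqslant\eps\|f\|$ at all points where $\|f\|$ is sufficiently small, then
$\dist(h,I(f))\leqslant C\eps$. In particular, $h$ belongs to the uniform closure
of $I(f)$ if $|h|\leqslant\alpha(\|f\|)$ with $\alpha(s)=o(s)$ as $s\to0$.
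\end{corollary}

For finitely many generators the last assertion is due to J.~Bourgain
\cite{bourgain1985}, who also showed that $o(s)$ cannot be replaced by $O(s)$.

Finally, we consider systems. For $f^1,\dots,f^n\in H^\infty(X)$ and
$1\leqslant s\leqslant n$ put
$$
D_s(z)=\sup\left|\det\bigl(\langle f^{l_i}(z),x_j^*\rangle\bigr)_{i,j=1}^s\right|,
$$
where the supremum is over all $1\leqslant l_1<\dots<l_s\leqslant n$ and all
$x_1^*,\dots,x_s^*$ in the unit ball of $X^*$. We set $D_0=1$.

\begin{theorem}
\label{systems}
Let $X$ be a Banach space, and let $f^1,\dots,f^n\in H^\infty(X)$ be such that
$D_n\leqslant1$ and $D_n\not\equiv0$. Suppose that $\psi$ is admissible and that
$h^1,\dots,h^n\in H^\infty$ satisfy
\begin{equation}
\label{systemcond}
D_{n-1}\max_l|h^l|\leqslant D_n^2\,\psi\bigl(\log(1/D_n)\bigr)\quad\text{in }\D .
\end{equation}
Then there is $g\in H^\infty(X^*)$ such that $\langle f^l,g\rangle=h^l$ for all $l$
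and $\|g\|_\infty\leqslant350\,n^3[\psi]$.
\end{theorem}

\begin{corollary}
\label{leftinverse}
Let $V$ be an $n$-dimensional normed space, and let $\Phi$ be an analytic function
on $\D$ whose values are operators from $V$ to a Banach space $X$. Suppose that
$\delta\|v\|\leqslant\|\Phi(z)v\|\leqslant\|v\|$ for all $z\in\D$, $v\in V$ and some
$\delta>0$. Then $\Phi$ has an analytic left inverse of norm at most
$350\,n^5\delta^{-n-1}\log(e/\delta)$.
\end{corollary}

Both statements are proved in Section~\ref{systemsproof}.

\section{Historical remarks}
\label{history}

The case $h=1$ with finitely many generators is L.~Carleson's corona theorem
\cite{carleson1962}. For a general $h$, K.~V.~R.~Rao \cite{rao1967} showed that
the obvious necessary condition $|h|\leqslant\sum_j|f_j|$ does not put $h$ in the
ideal. T.~Wolff proved that it puts $h^3$ there (see
\cite[Chapter~VIII]{garnett}), and S.~Treil \cite{treil2002} showed that $h^2$ may
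fail to belong to the ideal.

Wolff's method gives estimates independent of the number of generators when they
are measured in the $\ell^2$ norm. This led to the corona theorem with data in a
Hilbert space, obtained by M.~Rosenblum \cite{rosenblum1980}, V.~Tolokonnikov
\cite{tolokonnikov1981} and A.~Uchiyama \cite{uchiyama1980}. The sufficient
conditions in the problem of ideals were refined by Tolokonnikov, U.~Cegrell
\cite{cegrell1990} and J.~Pau \cite{pau2005}, among others, and
condition~\eqref{treil} was reached in \cite{treil2007}. These proofs start from the
smooth solution $\bar f/\|f\|^2$ and rely on the Hilbert space structure. For the
corresponding matrix problems see \cite{andersson1989} and \cite{treilwick2005};
the latter paper contains a bound with the same dependence on $\delta$ as in
Corollary~\ref{leftinverse}.

Less is known for other norms. Uchiyama's preprint \cite{uchiyama1980} also contains
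a corona theorem with data in $\ell^\infty$. S.~Kislyakov and D.~Rutsky
\cite{kislyakovrutsky2013}, Kislyakov \cite{kislyakov2016} and Rutsky
\cite{rutsky2017} studied the corona problem with data in sequence lattices by means
of interpolation and fixed point theorems. The problem of ideals in this setting was
taken up by I.~Zlotnikov \cite{zlotnikov2018}, whose result is the closest
predecessor of Theorem~\ref{ideals}. It concerns $q$-concave lattices with
$q<\infty$, in particular $\ell^p$ with $p<\infty$, under a condition of the form
$|h|\leqslant\|f\|^\gamma$. The space $\ell^\infty$ and spaces without a lattice
structure lie outside its scope. Theorem~\ref{ideals} removes both restrictions and
allows every $\gamma>2$. We know of no version of Bourgain's theorem that is uniform
in the number of generators.

Several ingredients of our proofs are not new. The use of Brownian stopping times in
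place of Carleson contours goes back to N.~Varopoulos
\cite{varopoulos1980,varopoulos1981}. Duality with $H^1$ is standard in this subject.
Producing a Carleson condition from a bounded convex function of $\log\|f\|$ is the
device used by Uchiyama and by Treil. The two levels in Section~\ref{closureproof}
serve the same purpose as the contour constructed in \cite{bourgain1985}. Our
contribution is to stop according to the \emph{ratio} of the current coordinate to
the norm, at all sizes of $\|f\|$ simultaneously, and to express the cost of each
change of coordinate through determinants that are controlled by the dual norm.
Beyond standard facts about Hardy spaces and Brownian motion, the proofs use none of
the results quoted in this section.

\section{Preparations}
\label{preparations}

Integrals over the unit circle $\T$ are taken with respect to normalized Lebesgue
measure. For vectors in $\C^N$ we write $|\cdot|_1$ and $|\cdot|_\infty$ for the
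$\ell^1$ and $\ell^\infty$ norms, and $v\cdot w=\sum_jv_jw_j$. We begin with the
reduction to finitely many scalar functions.

\begin{lemma}
\label{finite}
Let $\mathcal D$ be a nonempty bounded subset of $H^\infty$, and let $K\subset\D$ be
compact. There are $d_1,\dots,d_N\in\mathcal D$ such that
$\max_j|d_j|\geqslant e^{-1}\sup_{d\in\mathcal D}|d|$ on $K$.
\end{lemma}

We may assume that $\mathcal D\ne\{0\}$. Fix $z_0\in K$, and let $p$ be the least
order of vanishing at $z_0$ of a function in $\mathcal D$. The functions
$d(z)/(z-z_0)^p$, $d\in\mathcal D$, are uniformly bounded by the maximum principle,
so they are equicontinuous near $z_0$. The supremum of their moduli at $z_0$ is
positive. If we choose $d$ that gives more than half of this supremum, then
$|d|\geqslant e^{-1}\sup_{d'\in\mathcal D}|d'|$ in a neighbourhood of $z_0$. The
lemma follows by compactness.

\medskip

Suppose we are given $f^1,\dots,f^n\in H^\infty(X)$ and $h^1,\dots,h^n\in H^\infty$.
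For $0<r<1$ and functionals $x_1^*,\dots,x_N^*$ in the unit ball of $X^*$, we form
the $N\times n$ matrix function and the vector function
\begin{equation}
\label{model}
F(z)=\bigl(\langle f^l(rz),x_j^*\rangle\bigr)_{j\leqslant N,\,l\leqslant n},
\qquad H(z)=\bigl(h^l(rz)\bigr)_{l\leqslant n}.
\end{equation}
Both are analytic in a neighbourhood of $\overline\D$.

\begin{proposition}
\label{duality}
Let $A,\eps\geqslant0$. Suppose that for every $0<r<1$ the functionals in
\eqref{model} can be chosen so that
\begin{equation}
\label{dual}
\left|\int_\T H\cdot k\right|\leqslant A\int_\T|Fk+a|_\infty+\eps\int_\T|k|_1
\end{equation}
for all $k\in L^1(\T,\C^n)$ and all $\C^N$-valued analytic polynomials $a$ with
$a(0)=0$. Then there is $g\in H^\infty(X^*)$ such that $\|g\|_\infty\leqslant A$ and
$\|h^l-\langle f^l,g\rangle\|_\infty\leqslant\eps$ for all $l$.
\end{proposition}

Fix $r$. The pairs $(Fk+a,k)$ form a subspace of
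$L^1(\T,\C^N)\oplus L^1(\T,\C^n)$. By \eqref{dual} and the Hahn--Banach theorem,
there are measurable functions $G$ and $\rho$ with $|G|_1\leqslant A$ and
$|\rho|_\infty\leqslant\eps$ a.~e. such that
$$
\int_\T H\cdot k=\int_\T G\cdot(Fk+a)+\int_\T\rho\cdot k
$$
for all $k$ and $a$ as above. Taking $k=0$, we see that the coordinates $G_j$ of
$G$ belong to $H^\infty$. Taking $a=0$, we get $H-F^{\mathsf T}G=\rho$ a.~e. Hence
$g_r=\sum_jG_jx_j^*$ satisfies $\|g_r\|_\infty\leqslant A$ and
$$
|h^l(rz)-\langle f^l(rz),g_r(z)\rangle|\leqslant\eps,\qquad z\in\D .
$$
Let $g(z)$ be the weak$^*$ limit of $g_r(z)$ along a fixed ultrafilter on $(0,1)$
converging to $1$. By Montel's theorem $\langle x,g\rangle$ is analytic for every
$x\in X$, and since $g$ is bounded, it is analytic. As $f^l(rz)\to f^l(z)$ in norm,
the last inequality passes to the limit. This proves the proposition.

\medskip

Let $B_t$ be planar Brownian motion started at $0$ and stopped at the first time $T$
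when it reaches $\T$, and let $(\F_t)$ be its usual filtration. The point $B_T$ is
uniformly distributed on $\T$. All stopping times below are bounded by $T$. In the
next two statements $M$ is a function with values in a finite-dimensional normed
space that is analytic near $\overline\D$ and satisfies $M(0)=0$. The first is the
probabilistic form of the Carleson embedding theorem.

\begin{lemma}
\label{embedding}
Let $\rho_m$ be stopping times and $c_m\geqslant0$ be random variables such that
$$
\E\Bigl[\sum_{m:\,\rho_m>\sigma}c_m\Bigm|\F_\sigma\Bigr]\leqslant A
$$
for every stopping time $\sigma$. Then
$\E\sum_mc_m\|M(B_{\rho_m})\|\leqslant4A\int_\T\|M\|$.
\end{lemma}

For $\lambda>0$, let $\sigma_\lambda$ be the first time at which
$\|M(B_t)\|\geqslant\lambda$, or $T$ if there is no such time. Put
$M^*=\sup_t\|M(B_t)\|$. If $\|M(B_{\rho_m})\|>\lambda$, then
$\sigma_\lambda<\rho_m\leqslant T$ by continuity. Therefore
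$$
\E\sum_mc_m\mathbf 1_{\{\|M(B_{\rho_m})\|>\lambda\}}
\leqslant A\,\Prob(\sigma_\lambda<T)\leqslant A\,\Prob(M^*\geqslant\lambda).
$$
Integration in $\lambda$ gives the bound $A\,\E M^*$. The function $\|M\|^{1/2}$ is
subharmonic, so Doob's $L^2$ inequality yields $\E M^*\leqslant4\int_\T\|M\|$, and
the lemma is proved.

\medskip

We now describe the main construction. Let $d_1,\dots,d_N$ be analytic near
$\overline\D$, and suppose that $u=\max_j|d_j|$ satisfies $u\leqslant1$ on
$\overline\D$ and $u(0)>0$. Put $\tau_0=0$. Given $\tau_m$, let $j_m$ be the least
index $j$ with $|d_j(B_{\tau_m})|=u(B_{\tau_m})$, and let
$$
\tau_{m+1}=T\wedge\inf\{t\geqslant\tau_m\mid|d_{j_m}(B_t)|\leqslant e^{-1}u(B_t)\}.
$$
We call $m\geqslant1$ a \emph{switch} if $\tau_m<T$, and we denote the random set
of switches by $S$.

The function $u$ has finitely many zeros in $\overline\D$, and the path avoids them
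almost surely. The functions $|d_j(B_t)|/u(B_t)$ are then uniformly continuous on
$[0,T]$. Before each switch one of them falls from $1$ to $e^{-1}$, so $S$ is almost
surely finite. Moreover,
\begin{equation}
\label{atswitch}
|d_{j_m}|=u,\qquad|d_{j_{m-1}}|=e^{-1}u\quad\text{at the point }B_{\tau_m},\quad m\in S .
\end{equation}

\begin{proposition}
\label{switching}
For every admissible $\varphi$ we have
$$
\E\sum_{m\in S}\varphi\left(\log\frac e{u(B_{\tau_m})}\right)\|M(B_{\tau_m})\|
\leqslant4\int_0^\infty\varphi\cdot\int_\T\|M\| .
$$
\end{proposition}

Put $A=\int_0^\infty\varphi$, and define
$$
v_j=\int_{\log(1/|d_j|)}^\infty\varphi(x)\,dx,
$$
with $v_j=0$ at the zeros of $d_j$. Since $\varphi$ is nonnegative and
nonincreasing, $v_j$ is a nondecreasing convex function of $\log|d_j|$. Thus $v_j$
is continuous on $\overline\D$ and subharmonic in $\D$, and
$0\leqslant v_j\leqslant A$. For $m\geqslant1$ let
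$c_m=(v_{j_m}-v_{j_{m-1}})(B_{\tau_m})$. The choice of $j_m$ gives $c_m\geqslant0$.
For $m\in S$, with $x=\log(1/u(B_{\tau_m}))$, relations \eqref{atswitch} give
$$
c_m=\int_x^{x+1}\varphi\geqslant\varphi(x+1).
$$
So it suffices to verify the hypothesis of Lemma~\ref{embedding} for $c_m$ and
$\tau_m$.

Let $\sigma$ be a stopping time, put $\sigma_m=\tau_m\vee\sigma$, and consider
$$
\Sigma_L=\sum_{m=0}^L\bigl(v_{j_m}(B_{\sigma_{m+1}})-v_{j_m}(B_{\sigma_m})\bigr).
$$
The index $j_m$ is $\F_{\sigma_m}$-measurable, so optional stopping shows that
$\E[\Sigma_L\mid\F_\sigma]\geqslant0$. If $\tau_{L+1}\leqslant\sigma$, then
$\Sigma_L=0$. Otherwise, let $m_0$ be the least index with $\tau_{m_0+1}>\sigma$.
The terms with $m<m_0$ vanish, and regrouping the others gives
$$
\Sigma_L=v_{j_L}(B_{\tau_{L+1}})-v_{j_{m_0}}(B_\sigma)-\sum_{m=m_0+1}^Lc_m .
$$
In both cases
$$
\sum_{1\leqslant m\leqslant L,\ \tau_m>\sigma}c_m\leqslant A-\Sigma_L .
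$$
Taking conditional expectations and letting $L\to\infty$ completes the proof.

\medskip

Let $J_t=j_m$ for $\tau_m\leqslant t<\tau_{m+1}$, and let $J_T$ be the value that
$J_t$ has just before $T$. Almost surely, for all $t\leqslant T$ the point $B_t$
belongs to $\Omega_{J_t}$, where
$$
\Omega_j=\{z\in\overline\D\mid|d_j(z)|\geqslant e^{-1}u(z)>0\}.
$$

\begin{lemma}
\label{jumps}
Suppose that each function $q_j$ is analytic near $\overline\D$ off the zeros of
$d_j$ and is bounded on $\Omega_j$. Put $Y_t=q_{J_t}(B_t)$, and let
$\Delta_m=(q_{j_m}-q_{j_{m-1}})(B_{\tau_m})$ for $m\in S$. Then for all stopping
times $\alpha\leqslant\beta$
$$
|\E(Y_\beta-Y_\alpha)|\leqslant\E\sum_{m\in S,\ \alpha<\tau_m\leqslant\beta}|\Delta_m| .
$$
\end{lemma}

Let $Z^m_t=q_{j_m}(B_{t\wedge\tau_{m+1}})-q_{j_m}(B_{\tau_m})$ for $t>\tau_m$, and
$Z^m_t=0$ for $t\leqslant\tau_m$. On $[\tau_m,\tau_{m+1}]$ the path stays in
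$\Omega_{j_m}$. Hence $Z^m$ is a bounded local martingale, and therefore a
martingale. Consider
$$
Y^L_t=Y_0+\sum_{m=0}^LZ^m_t+\sum_{m\in S,\ m\leqslant L,\ \tau_m\leqslant t}\Delta_m .
$$
The sums telescope to a single value of some $q_j$ at a point of $\Omega_j$. Thus
the processes $Y^L$ are uniformly bounded, and $Y^L=Y$ as soon as $L$ is at least
the number of switches. By optional stopping the required inequality holds with
$Y^L$ in place of $Y$, and the lemma follows by dominated convergence.

\section{Proof of Theorem \ref{ideals}}
\label{idealsproof}

We may assume that $f\not\equiv0$. Composing with an automorphism of the disc, we
may also assume that $f(0)\ne0$. Fix $0<r<1$, and apply Lemma~\ref{finite} to the
functions $\langle f,x^*\rangle$, $\|x^*\|\leqslant1$, and the disc
$\{|z|\leqslant r\}$. This gives functionals $x_1^*,\dots,x_N^*$ such that the
functions $f_j(z)=\langle f(rz),x_j^*\rangle$ and $u=\max_j|f_j|$ satisfy
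\begin{equation}
\label{comparable}
e^{-1}\|f(rz)\|\leqslant u(z)\leqslant\|f(rz)\|\leqslant1,\qquad z\in\overline\D .
\end{equation}
In the notation \eqref{model}, $F$ is the column $(f_j)$ and $H(z)=h(rz)$. Put
\begin{equation}
\label{shift}
\varphi(x)=\psi(\max(x-2,0)).
\end{equation}
Then $\varphi$ is admissible, $\varphi\leqslant[\psi]$ and
$\int_0^\infty\varphi\leqslant2[\psi]$. It follows from \eqref{treil} and
\eqref{comparable} that
\begin{equation}
\label{Hbound}
|H|\leqslant e^2u^2\varphi\bigl(\log(e/u)\bigr)\quad\text{on }\overline\D .
\end{equation}

We verify \eqref{dual} with $\eps=0$. Given $k$ and $a$, put $\xi=Fk+a$ on $\T$, and
define
$$
M=(f_ia_j-f_ja_i)_{i,j\leqslant N},\qquad\|M\|=\max_{i,j}|f_ia_j-f_ja_i| .
$$
This function is analytic near $\overline\D$, and $M(0)=0$. On the circle we have
$f_ia_j-f_ja_i=f_i\xi_j-f_j\xi_i$, whence
\begin{equation}
\label{Mbound}
\int_\T\|M\|\leqslant2\int_\T|\xi|_\infty .
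\end{equation}

We apply the construction of Section~\ref{preparations} with $d_j=f_j$ and
$q_j=Ha_j/f_j$. By \eqref{Hbound}, $q_j$ is bounded on $\Omega_j$. Since $a(0)=0$,
we have $Y_0=0$. The identity $kf_j=\xi_j-a_j$ with $j=J_T$ shows that almost surely
\begin{equation}
\label{boundary}
(Hk)(B_T)=\frac{H\xi_{J_T}}{f_{J_T}}(B_T)-Y_T .
\end{equation}
As $B_T\in\Omega_{J_T}$, the first term on the right has modulus at most
$e^3[\psi]\,|\xi(B_T)|_\infty$. To estimate $\E Y_T$, observe that
$$
q_i-q_j=\frac{H\,(f_ja_i-f_ia_j)}{f_if_j}.
$$
Together with \eqref{atswitch} this gives
\begin{equation}
\label{jumpbound}
|\Delta_m|\leqslant e\,\frac{|H|}{u^2}\,\|M\|\quad\text{at the point }B_{\tau_m},\quad m\in S .
\end{equation}
Now Lemma~\ref{jumps}, \eqref{Hbound}, Proposition~\ref{switching} and
\eqref{Mbound} yield
$$
|\E Y_T|\leqslant e^3\,\E\sum_{m\in S}
\varphi\left(\log\frac e{u(B_{\tau_m})}\right)\|M(B_{\tau_m})\|
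\leqslant16e^3[\psi]\int_\T|\xi|_\infty .
$$
Taking expectations in \eqref{boundary}, we obtain
$$
\left|\int_\T Hk\right|\leqslant17e^3[\psi]\int_\T|\xi|_\infty .
$$
Since $17e^3<350$, Theorem~\ref{ideals} follows from Proposition~\ref{duality}.

\medskip

To deduce Corollary~\ref{ellinfty}, we replace data in $\ell^\infty$ by comparable
data in $c_0$.

\begin{proposition}
\label{czero}
Let $f_1,f_2,\ldots\in H^\infty$ and $u=\sup_j|f_j|\leqslant1$. There are functions
$W_j\in H^\infty$ such that $|W_j|\leqslant1$, $W_j\to0$ uniformly on compact
subsets of $\D$, and $\sup_j|W_jf_j|\geqslant e^{-2}u$ in $\D$.
\end{proposition}

We may assume that $u\not\equiv0$. Consider the decreasing sets
$$
U_j=\Bigl\{z\in\D\Bigm|\max_{i\leqslant j}|f_i(z)|<e^{-1}u(z)\Bigr\}.
$$
By Lemma~\ref{finite}, every compact subset of $\D$ is disjoint from $U_j$ for large
$j$. For $R\geqslant2$, let $E_{j,R}$ be the open set of those $\zeta\in\T$ for
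which the cone $\Gamma_R(\zeta)=\{z\in\D\mid|z-\zeta|<R(1-|z|)\}$ meets $U_j$.

We claim that the measure of $E_{j,R}$ tends to $0$ as $j\to\infty$. Let $u^*$ be the
supremum of the moduli of the boundary values of the $f_j$. Then $u^*>0$ a.~e., and
$u$ is dominated by the Poisson integral of $u^*$. For almost every $\zeta$, this
Poisson integral and all the functions $f_i$ converge nontangentially at $\zeta$ to
their boundary values. Choose $i$ with $|f_i(\zeta)|>u^*(\zeta)/2$. Then
$|f_i|\geqslant e^{-1}u$ in the part of $\Gamma_R(\zeta)$ close to $\zeta$, and the
rest of the cone is relatively compact in $\D$. Hence $\zeta\notin E_{j,R}$ for
large $j$, which proves the claim.

Consequently, there are $j_0\geqslant1$ and numbers $R_j\to\infty$ such that the sets
$E_j=E_{j,R_j}$ have measure at most $1/2$ for $j\geqslant j_0$. If $z\in U_j$, then
$|z-\zeta|\geqslant R_j(1-|z|)$ for all $\zeta\notin E_j$. The harmonic measure of
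$\T\setminus E_j$ at $z$ is therefore at most $c/R_j$, with an absolute constant
$c$. Put $W_j=1$ for $j\leqslant j_0$. For $j\geqslant j_0$, let $W_{j+1}$ be the
outer function whose modulus is $1$ on $E_j$ and $\exp(-R_j/c)$ on
$\T\setminus E_j$. Then $|W_{j+1}|\geqslant e^{-1}$ on $U_j$. Also
$|W_{j+1}(0)|\leqslant\exp(-R_j/(2c))$, so $W_j\to0$ on compact sets by Harnack's
inequality.

Finally, suppose that $u(z)>0$, and let $i$ be the first index for which
$|f_i(z)|\geqslant e^{-1}u(z)$. Either $i\leqslant j_0$, or $i>j_0$ and
$z\in U_{i-1}$. In both cases $|W_i(z)f_i(z)|\geqslant e^{-2}u(z)$, and the
proposition is proved.

\medskip

Under the assumptions of Corollary~\ref{ellinfty}, the function
$\tilde f=(W_jf_j)_j$ belongs to $H^\infty(c_0)$, and
$e^{-2}u\leqslant\|\tilde f\|\leqslant u$. Hence $h$ and $\tilde f$ satisfy
\eqref{treil} with the admissible function $e^4\varphi$, where $\varphi$ is given by
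\eqref{shift}. Theorem~\ref{ideals} provides a solution
$\tilde g\in H^\infty(\ell^1)$, and we take $g_j=W_j\tilde g_j$.

For the second part of the corollary, note that the range of $f$ is separable. So
there is a sequence $y_j$ in the unit ball of $Y$ such that
$\sup_j|\langle f(z),y_j\rangle|=\|f(z)\|$ for all $z\in\D$. We apply the first part
to $f_j=\langle f,y_j\rangle$ and put $g=\sum_jg_jy_j$.

\section{Proof of Theorem \ref{closure}}
\label{closureproof}

As before, we may assume that $f(0)\ne0$. We fix $r$, and for given $k$ and $a$ we
keep the notation $f_j$, $u$, $H$, $\xi$, $M$, $q_j$ of Section~\ref{idealsproof}.
Relations \eqref{comparable}, \eqref{Mbound}, \eqref{boundary} and \eqref{jumpbound}
did not depend on \eqref{treil} and remain valid. Put $\kappa=\eta/e$. The
assumptions and \eqref{comparable} give
\begin{equation}
\label{low}
|H|\leqslant e\eps u\quad\text{where }u\leqslant\kappa .
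\end{equation}
Combining this with $|H|\leqslant1$, we find that
\begin{equation}
\label{high}
|H|\leqslant e\kappa^{-2}u^2\quad\text{where }u\geqslant\kappa^2 .
\end{equation}
In particular, $H/u$ is bounded, so Lemma~\ref{jumps} applies to the functions $q_j$.

We shall use the process $Y$ only while $u$ is not too small. Put $\beta_0=0$, and
for $i\geqslant1$ define
\begin{align*}
\alpha_i&=T\wedge\inf\{t\geqslant\beta_{i-1}\mid u(B_t)\geqslant\kappa\},\\
\beta_i&=T\wedge\inf\{t\geqslant\alpha_i\mid u(B_t)\leqslant\kappa^2\}.
\end{align*}
By continuity, only finitely many of these times are less than $T$. If
$\alpha_i<T$, then $u(B_t)\geqslant\kappa^2$ on $[\alpha_i,\beta_i]$. Since $\log u$
is subharmonic and nonpositive, on the event $\{\alpha_i<T\}$ we have
$$
\log\kappa\leqslant\E\bigl[\log u(B_{\beta_i})\bigm|\F_{\alpha_i}\bigr]
\leqslant2\log\kappa\cdot\Prob(\beta_i<T\mid\F_{\alpha_i}).
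$$
As $\log\kappa<0$, this means that
\begin{equation}
\label{half}
\Prob(\alpha_{i+1}<T\mid\F_{\alpha_i})\leqslant
\Prob(\beta_i<T\mid\F_{\alpha_i})\leqslant\tfrac12 .
\end{equation}

Let $\sigma$ be a stopping time and $Q\in\F_\sigma$, and put
$p_i=\Prob(Q\cap\{\sigma<\alpha_i<T\})$. If $\sigma<\alpha_i<T$, then either $i$ is
the first index with $\alpha_i>\sigma$, or $\sigma<\alpha_{i-1}<T$. So \eqref{half}
implies
$$
\sum_{i\leqslant L}p_i\leqslant\Prob(Q)+\frac12\sum_{i\leqslant L-1}p_i
$$
for every $L$. Thus, conditionally on $\F_\sigma$, the expected number of the times
$\alpha_i$ in $(\sigma,T)$ is at most $2$. The number of the times $\beta_i$ in this
interval is greater by at most $1$. Lemma~\ref{embedding}, applied to the polynomial
$a$, now gives
\begin{equation}
\label{crossings}
\E\Bigl(\sum_{i\geqslant1:\,\alpha_i<T}|a(B_{\alpha_i})|_\infty
+\sum_{i\geqslant1:\,\beta_i<T}|a(B_{\beta_i})|_\infty\Bigr)
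\leqslant20\int_\T|a|_\infty .
\end{equation}

Let $\mathcal A$ be the event that $\alpha_i<T=\beta_i$ for some $i$. Then
\begin{equation}
\label{telescope}
\mathbf 1_{\mathcal A}Y_T=\sum_{i\geqslant1}(Y_{\beta_i}-Y_{\alpha_i})
+\sum_{i\geqslant1:\,\alpha_i<T}Y_{\alpha_i}
-\sum_{i\geqslant1:\,\beta_i<T}Y_{\beta_i}.
\end{equation}
At each time $t$ occurring in the last two sums, either $u(B_t)\leqslant\kappa$, or
$t=0$ and $Y_t=0$. By \eqref{low} we have $|Y_t|\leqslant e^2\eps\,|a(B_t)|_\infty$
at all these times, so the two sums are controlled by \eqref{crossings}.

The first sum in \eqref{telescope} may be integrated term by term, because $Y$ is
bounded and the number of nonzero terms is integrable by \eqref{half}. The intervals
$(\alpha_i,\beta_i]$ are disjoint, and $u(B_t)\geqslant\kappa^2$ on each of them.
Lemma~\ref{jumps}, \eqref{jumpbound} and \eqref{high} therefore give
$$
\Bigl|\E\sum_{i\geqslant1}(Y_{\beta_i}-Y_{\alpha_i})\Bigr|
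\leqslant e^2\kappa^{-2}\,\E\sum_{m\in S,\ u(B_{\tau_m})\geqslant\kappa^2}\|M(B_{\tau_m})\| .
$$
We apply Proposition~\ref{switching} to the indicator function of
$[0,\log(e/\kappa^2)]$ and use \eqref{Mbound}. Altogether,
\begin{equation}
\label{active}
|\E\,\mathbf 1_{\mathcal A}Y_T|\leqslant
8e^2\kappa^{-2}\log(e/\kappa^2)\int_\T|\xi|_\infty+20e^2\eps\int_\T|a|_\infty .
\end{equation}

It remains to compare this quantity with $\int_\T Hk=\E(Hk)(B_T)$. Outside
$\mathcal A$ we have $u(B_T)\leqslant\kappa$, so $|H(B_T)|\leqslant\eps$ by
\eqref{low}. On $\mathcal A$ we have $u(B_T)\geqslant\kappa^2$, and by \eqref{high}
the first term on the right of \eqref{boundary} has modulus at most
$e^2\kappa^{-2}|\xi(B_T)|_\infty$. Finally, $|a|_\infty\leqslant|\xi|_\infty+|k|$ on
$\T$. Combining these estimates with \eqref{active}, we get
$$
\left|\int_\T Hk\right|\leqslant
C\eta^{-2}\log(e/\eta)\int_\T|\xi|_\infty+C\eps\int_\T|k| .
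$$
Theorem~\ref{closure} follows from Proposition~\ref{duality}.

\section{Proof of Theorem \ref{systems}}
\label{systemsproof}

The coordinates of $f$ are now replaced by minors of maximal order. After an
automorphism of the disc we may assume that $D_n(0)>0$. Fix $r$, and apply
Lemma~\ref{finite} to the family of determinants in the definition of $D_n$. Let
$x_1^*,\dots,x_N^*$ be all the functionals occurring in the resulting finite
subfamily, and define $F$ and $H$ by \eqref{model}.

For an $n$-element set $I\subset\{1,\dots,N\}$, let $F_I$ be the square matrix formed
by the corresponding rows of $F$; the same notation is used for vectors. Put
$d_I=\det F_I$ and $u=\max_I|d_I|$. Then
$$
e^{-1}D_n(rz)\leqslant u(z)\leqslant D_n(rz)\leqslant1,\qquad z\in\overline\D .
$$
Every cofactor of $F_I(z)$ has modulus at most $D_{n-1}(rz)$. With $\varphi$ as in
\eqref{shift}, Cramer's rule and \eqref{systemcond} show that
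\begin{equation}
\label{cramer}
|H\cdot F_I^{-1}b|\leqslant
e^2n^2\,\frac{u^2\varphi(\log(e/u))}{|d_I|}\,|b|_\infty,\qquad b\in\C^n,
\end{equation}
wherever $d_I\ne0$.

Given $k$ and $a$ as in Proposition~\ref{duality}, put $\xi=Fk+a$. Let $M$ be the
family of determinants
$$
M_{I,j}=\det\begin{pmatrix}F_I&a_I\\F_j&a_j\end{pmatrix},
$$
where $F_j$ is the $j$th row of $F$, and let $\|M\|=\max_{I,j}|M_{I,j}|$. The
function $M$ is analytic near $\overline\D$, and $M(0)=0$. On $\T$ we may replace $a$
by $\xi$ in these determinants, because $\xi-a$ is a linear combination of the columns
of $F$. Expansion along the last column then gives
\begin{equation}
\label{Msystem}
\|M\|\leqslant(n+1)|\xi|_\infty\quad\text{a.~e. on }\T .
\end{equation}

We apply the construction of Section~\ref{preparations} to the functions $d_I$,
listed in any order, and to
$$
q_I=H\cdot F_I^{-1}a_I .
$$
By \eqref{cramer}, $q_I$ is bounded on $\Omega_I$, and clearly $Y_0=0$. For two sets
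$I$ and $K$ we have
$$
q_I-q_K=H\cdot F_I^{-1}\bigl(a_I-F_IF_K^{-1}a_K\bigr).
$$
By the Schur complement formula, the entries of the vector in parentheses are
$M_{K,j}/d_K$, $j\in I$. Hence \eqref{atswitch} and \eqref{cramer} imply that
$$
|\Delta_m|\leqslant e^3n^2\varphi\bigl(\log(e/u)\bigr)\|M\|
\quad\text{at the point }B_{\tau_m},\quad m\in S .
$$
From Lemma~\ref{jumps}, Proposition~\ref{switching} and \eqref{Msystem} we obtain
$$
|\E Y_T|\leqslant8e^3n^2(n+1)[\psi]\int_\T|\xi|_\infty .
$$
On the other hand, for $I=J_T$ we have $k=F_I^{-1}(\xi_I-a_I)$ at $B_T$, and so
$$
(H\cdot k)(B_T)=(H\cdot F_I^{-1}\xi_I)(B_T)-Y_T .
$$
By \eqref{cramer}, the first term on the right has modulus at most
$e^3n^2[\psi]\,|\xi(B_T)|_\infty$. Taking expectations, we get \eqref{dual} with
$A=17e^3n^3[\psi]$ and $\eps=0$. This proves Theorem~\ref{systems}.

\medskip

We turn to Corollary~\ref{leftinverse}. Choose $e_1^*,\dots,e_n^*$ in the unit ball
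of $V^*$ so that the modulus of their determinant is maximal, and let
$e_1,\dots,e_n$ be the dual basis of $V$. Then $\|e_l\|=1$, and
$|\det(\langle e_l,v_j^*\rangle)|\leqslant1$ for any $v_1^*,\dots,v_n^*$ in the unit
ball of $V^*$. Hence the functions $f^l=\Phi e_l$ satisfy $D_n\leqslant1$.

For a fixed $z$, the Hahn--Banach theorem provides $y_l^*$ in the unit ball of $X^*$
with $\Phi(z)^*y_l^*=\delta e_l^*$. Using all these functionals, we see that
$D_n(z)\geqslant\delta^n$. Given a minor of order $n-1$ that omits $f^l$, we may
adjoin $f^l$ and $y_l^*$ to it, which multiplies its modulus by $\delta$. Thus
$D_n(z)\geqslant\delta D_{n-1}(z)$.

It follows that \eqref{systemcond} holds whenever $\max_l|h^l|\leqslant1$, with
$\psi$ equal to $\delta^{-n-1}$ on $[0,n\log(1/\delta)]$ and to $0$ elsewhere. For
this function $[\psi]\leqslant n\delta^{-n-1}\log(e/\delta)$. By
Theorem~\ref{systems} there are $g^1,\dots,g^n\in H^\infty(X^*)$ of norm at most
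$350\,n^3[\psi]$ such that $\langle f^l,g^m\rangle$ equals $1$ for $l=m$ and $0$
otherwise. The operators $x\mapsto\sum_m\langle x,g^m(z)\rangle e_m$ form the
required left inverse.

\section{Concluding remarks}

Theorems~\ref{ideals} and~\ref{closure} give sufficient conditions. The examples in
\cite{treil2002} and \cite{bourgain1985} show that one cannot take $\psi\equiv1$ in
the former, or replace $o(s)$ by $O(s)$ in Corollary~\ref{bourgain}. We have not
addressed the finer question of whether the integrability of $\psi$ is necessary.

The powers of $n$ in Theorem~\ref{systems} and Corollary~\ref{leftinverse} come from
crude estimates of determinants and can probably be lowered. Some dependence on $n$
is unavoidable, since the operator corona theorem fails for infinite-dimensional
Hilbert spaces $V$ and $X$ by \cite{treil1989}.

The geometry of the disc enters the argument in Proposition~\ref{duality}, through
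the fact that the annihilator of $H^\infty$ consists of analytic functions vanishing
at the origin. The estimate for the switches in Proposition~\ref{switching} uses
only subharmonicity and optional stopping, and may be useful in other settings.

\end{document}
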